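\documentclass[twocolumn,prl,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\av}[1]{\overline{#1}}
\begin{document}

\title{Fluctuation Conductivity of Dissipative Josephson Arrays
with Arbitrary Disorder and Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether disorder or a magnetic field can carry the resistance
plateau of an Ohmically shunted 2D Josephson array down to $T=0$. In the
large-$N$ theory we prove, sample by sample, that the low-temperature dc
conductivity in units of $4e^2/h$ is at least $(qL-4)/[2\pi(1-q)]$, where
$q>0$ is the Edwards-Anderson order parameter and $L\simeq\ln(1/T)$. Above
an explicit value of the damping, $q$ stays positive for every pattern of
flux, so the resistivity vanishes at $T=0$. A weak uniform field attains
the bound to within a factor of two. For the physical array, with no
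large-$N$ approximation, we prove that frozen phases make the conductivity
unbounded at small wavevector and frequency, with or without shunts.
\end{abstract}

\maketitle

A superconducting film cooled toward absolute zero is expected to end with
either zero or infinite resistance. Many films and junction arrays appear
to do neither. Their resistance falls by orders of magnitude and then
saturates~\cite{jaeger,mk,kks}. Cooper pairs are well formed in this
regime, and it is natural to attribute the conductivity to their
fluctuations~\cite{al}. Mason and Kapitulnik~\cite{mk} proposed that
dissipation, acting on a disordered film in a magnetic field, makes the
saturation a property of the ground state.

Dalidovich and Phillips~\cite{dp} examined this idea for an array with
Ohmic damping~\cite{cl}. On the ordered side of the transition they found a
plateau in the resistivity, followed by an exponential drop to zero. Their
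calculation is restricted to $N=\infty$ components, and it contains neither
disorder nor a field. The omission matters. In a field, the fluctuation
conductivity of a clean film can vanish at $T=0$~\cite{ikeda96}. With
frustrating disorder, replica mean-field theory led to the claim that the
phase glass is a metal~\cite{pg}. Ikeda~\cite{ikeda} obtained a divergent
conductivity in the same approximation, and later traced the difference to
the Ohmic term. Simulations favor a superconducting glass~\cite{granato}.
The disordered large-$N$ conductivity has been studied numerically for
wires~\cite{dm}. We know of no earlier result that decides the
two-dimensional problem for a general pattern of couplings and fluxes.

We show here that a plateau cannot survive on the ordered side, whatever
the disorder or the field. At $N=\infty$ we bound the dc conductivity from
below by $\ln(1/T)$ times an explicit function of the local order parameter.
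We then prove that a sufficiently damped array is ordered for every flux
pattern, and that a weak uniform field realizes the logarithm. The
exponential law of Ref.~\cite{dp} is therefore special, while the vanishing
of the resistivity is general. Finally, we give up the large-$N$ limit and
derive bounds for the longitudinal conductivity of the physical array.

To set up the problem, we take $\hbar=k_B=1$ and place $V$ grains at points
$\vec r_i$ of the square lattice with unit spacing. Each carries a complex
$N$-component field with $|\psi_i|^2=N$. The action is
\begin{gather}
S=\int_0^\beta d\tau\Big[\sum_i\psi_i^\dagger D_i\psi_i
-\sum_{ij}t_{ij}\psi_i^\dagger\psi_j\Big],\label{action}\\
D_i(\omega_n)=\eta_i|\omega_n|+\kappa_i^2\omega_n^2 ,\nonumber
\end{gather}
where $D_i$ acts on the components of
$\psi_i(\tau)=\sum_n\psi_{in}e^{-i\omega_n\tau}$ and $\omega_n=2\pi nT$.
The nearest-neighbor couplings $t_{ij}=t_{ji}^*=J_{ij}e^{i\alpha_{ij}}$,
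with $J_{ij}\ge0$, are arbitrary. The grains share an inverse $RC$ time
$\gamma=\eta_i/\kappa_i^2$. The physical array has $N=1$ and
$\psi_i=e^{i\theta_i}$. The large-$N$ saddle point of the quartic theory of
Ref.~\cite{dp}, with site-dependent mass and interaction, is also covered.
One divides each field by its rms amplitude, which changes $\eta_i$ but not
$\gamma$.

We measure order by
\begin{equation}
q_i=\frac{\langle|\psi_{i0}|^2\rangle}{N}
=\frac TN\int_0^\beta d\tau\,\langle\psi_i^\dagger(\tau)\psi_i(0)\rangle ,
\end{equation}
and write $q=\av{q_i}$, where the bar denotes an average over sites. As
$T\to0$ this is the Edwards-Anderson order parameter. It remains positive
in the renormalized classical regime of Ref.~\cite{dp} and in a phase
glass. Boundaries are open, and no constant below depends on $V$. The
results at $N=\infty$ also hold for infinite periodic arrays, with averages
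taken over a period.

At $N=\infty$ the constraints are enforced by static multipliers
$\lambda_i$. The matrix $H=\lambda-t$ is positive definite and satisfies
\begin{equation}\label{saddle}
T\sum_n\big[(H+D(\omega_n))^{-1}\big]_{ii}=1,\qquad q_i=T(H^{-1})_{ii}.
\end{equation}
Let $h=\eta^{-1/2}H\eta^{-1/2}$ have eigenvalues $\epsilon_a$ and
eigenvectors $|a\rangle$. The retarded propagator is
$R=(h-i\omega-\omega^2/\gamma)^{-1}$, and the current vertex is
$\vec j=i[h,\vec r]$. We denote by $g$ the dc conductivity
$(\sigma_{xx}+\sigma_{yy})/2$ per component, in units of the pair
conductance quantum $(6.45\,{\rm k}\Omega)^{-1}$. With
$R''=(R-R^\dagger)/2i$, the Kubo formula reads
\begin{align}
g&=\frac1V\int\frac{d\omega}{4T\sinh^2(\omega/2T)}\,
{\rm Tr}\,[\vec jR''\!\cdot\vec jR'']\nonumber\\
&=\frac TV\int d\omega\,w(\omega)\sum_{ab}\frac{|\vec j_{ab}|^2}{d_ad_b},
\label{kubo}
\end{align}
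where $w=(\omega/2T)^2/\sinh^2(\omega/2T)$ and
$d_a=(\epsilon_a-\omega^2/\gamma)^2+\omega^2$. For a clean array this is
the working formula of Ref.~\cite{dp}.

In an inhomogeneous array the multipliers can respond to the applied field,
but this does not alter Eq.~(\ref{kubo}). A static uniform vector potential
is a pure gauge, so the current-density bubble is $O(\omega)$. The static
density-density bubble is invertible, being a sum of Schur products of
positive definite matrices. The correction to the electromagnetic kernel is
thus $O(\omega^2)$ and drops out of the dc conductivity.

To bound $g$, we return to real space. Since
$|\vec j_{ab}|^2=(\epsilon_a-\epsilon_b)^2|\vec r_{ab}|^2$ and
$d_a\le(\epsilon_a^2+\omega^2)(1+\omega^2/\gamma^2)$, the sum in
Eq.~(\ref{kubo}) is bounded below in terms of the squared Hilbert-Schmidt
norm of $[\vec r,(h-i\omega)^{-1}]$. This gives
\begin{gather}
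g\ge\frac\pi V\sum_{ij}|\vec r_i-\vec r_j|^2P_{ij},\label{moment}\\
P_{ij}=\frac T\pi\int d\omega\,\tilde w(\omega)\,
\big|[(h-i\omega)^{-1}]_{ij}\big|^2,\nonumber
\end{gather}
with $\tilde w=w/(1+\omega^2/\gamma^2)^2$. The matrix $P$ has the form of a
Landauer conductance between shunts~\cite{caroli}. We will show that its
row sums are large and its diagonal is small, which forces it to have a
long range.

Put $z_a=\epsilon_a/2\pi T$ and
$W_a=\pi^{-1}\int d\omega\,\tilde w\,\epsilon_a/(\epsilon_a^2+\omega^2)$.
Partial fractions give
\begin{equation}\label{P}
P_{ij}=\sum_{ab}\frac{W_a+W_b}{2\pi(z_a+z_b)}\,
\langle i|a\rangle\langle b|i\rangle\,
\big(\langle j|a\rangle\langle b|j\rangle\big)^* .
\end{equation}
Hence $P$ is positive semidefinite, as well as having nonnegative entries.
For $T\le\gamma/10$ we have
\begin{equation}\label{W}
1-\frac{4z_a}{1+z_a}\le W_a\le\frac1{1+z_a}.
\end{equation}
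The upper bound follows from $w\le[1+(\omega/2\pi T)^2]^{-1}$. For the
lower bound, note that $1-W_a\le1$ and that
\[
1-W_a\le\frac{\epsilon_a}\pi\int d\omega\,\frac{1-\tilde w}{\omega^2}
\le\frac{\epsilon_a}\pi\Big(\frac1T+\frac{3\pi}{2\gamma}\Big)\le3z_a .
\]

The weight of slow modes on grain $i$, and its frozen moment, are
\[
\mu_i=\sum_a\frac{|\langle i|a\rangle|^2}{1+z_a},\qquad
\eta_iq_i=\sum_a\frac{|\langle i|a\rangle|^2}{2\pi z_a}.
\]
Summing Eq.~(\ref{P}) over $j$ sets $a=b$. On the diagonal we use
Eq.~(\ref{W}) and $4z_az_b\le(z_a+z_b)^2$, which imply
\[
\frac{2(W_a+W_b)}{z_a+z_b}\le\frac1{z_a(1+z_b)}+\frac1{z_b(1+z_a)} .
\]
The two resulting estimates are
\begin{equation}\label{rows}
\sum_jP_{ij}\ge\eta_iq_i-\frac2\pi\mu_i,\qquad P_{ii}\le\eta_iq_i\,\mu_i .
\end{equation}

Ohmic damping makes $\mu_i$ small, because every slow mode has
logarithmically large quantum fluctuations. The nonzero frequencies in
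Eq.~(\ref{saddle}) give
$\eta_i(1-q_i)=\sum_a|\langle i|a\rangle|^2F(\epsilon_a)$, with
\[
F(\epsilon)=2T\sum_{n\ge1}\frac1{\epsilon+\omega_n+\omega_n^2/\gamma}.
\]
Since $\epsilon_a\le z_a\omega_n$, we have
$F(\epsilon_a)\ge F(0)/(1+z_a)$. Comparison with an integral shows that
$L\le\pi F(0)\le L+1$, where
\begin{equation}
L=\ln(1+\gamma/2\pi T).
\end{equation}
Consequently, whatever the couplings,
\begin{equation}\label{mu}
\mu_i\le\pi\eta_i(1-q_i)/L .
\end{equation}

Now consider
$\hat P(\vec k)=V^{-1}\sum_{ij}P_{ij}\cos\vec k\cdot(\vec r_i-\vec r_j)$.
It is nonnegative, and its mean over the Brillouin zone is $\av{P_{ii}}$.
Take the disc $k^2\le4\pi/A$ with $A\ge4/\pi$, which fills a fraction $1/A$
of the zone. The mean of $\hat P$ over this disc is at most
$A\,\av{P_{ii}}$. By $\cos x\ge1-x^2/2$ and Eq.~(\ref{moment}), the same
mean is at least $V^{-1}\sum_{ij}P_{ij}-g/2A$. Equation~(\ref{rows}) then
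yields
\begin{equation}\label{master}
g\ge2A\Big(\av{\eta_iq_i}-\frac2\pi\av{\mu_i}\Big)
-2A^2\,\av{\eta_iq_i\mu_i}.
\end{equation}
Inserting Eq.~(\ref{mu}), we obtain for every $A\ge4/\pi$
\begin{equation}\label{general}
g\ge2A\Big(\av{\eta_iq_i}-\frac{2\av{\eta_i}}L\Big)
-\frac{2\pi A^2}L\,\av{\eta_i^2q_i(1-q_i)} .
\end{equation}
The choice $A\propto L$ shows that $g$ grows at least in proportion to $L$
whenever $\av{\eta_iq_i}$ stays positive and $\av{\eta_i^2}$ stays finite.

From here on we take $\eta$ and $\kappa$ to be uniform, leaving $t_{ij}$
arbitrary. Then $\av{q_i(1-q_i)}\le q(1-q)$, and the best choice is
$A=(qL-2)/[2\pi\eta q(1-q)]$. It is admissible if $qL\ge2+2\eta$, and it
gives $g\ge(qL-2)^2/[2\pi Lq(1-q)]$. We arrive at our central result,
\begin{equation}\label{main}
g\ \ge\ \frac{qL-4}{2\pi(1-q)}\qquad
(qL\ge2+2\eta,\ \ T\le\gamma/10).
\end{equation}
At $N=\infty$, a state with frozen phases has zero resistivity at $T=0$. No
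assumption has been made about stiffness, long-range order or localization.
We next determine when Eq.~(\ref{main}) applies and how sharp it is.

a) {\it Arbitrary flux and disorder:} Consider an $\ell\times\ell$ array,
and let $\bar J$ and $J_g>0$ be the arithmetic and geometric means of the
$J_{ij}$. Order could be lost if $H$ had too many very small eigenvalues.
We exclude this with a determinant bound, in the spirit of Craig and
Simon's proof that the integrated density of states is log-H\"older
continuous~\cite{cs}.

Let $B$ be the set of all sites except the last column, and $B'$ the set of
all sites except the first. The submatrix $H_{BB'}$ is triangular, and the
modulus of its determinant is the product of the horizontal couplings.
Because $H$ is positive definite,
\[
|\det H_{BB'}|^2\le\det H_{BB}\,\det H_{B'B'} .
\]
Jacobi's identity and Hadamard's inequality bound each factor on the right
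by $T^{-\ell}\det H$, since $(H^{-1})_{ii}\le1/T$. Repeating the argument
for the vertical bonds and averaging, we find
\begin{equation}\label{det}
V^{-1}\ln\det H\ge\ln J_g-\ell^{-1}\ln(J_g/T).
\end{equation}
The fluxes have dropped out. For an infinite periodic array, the same
argument applies to the restriction of $H$ to a large square, since
restriction only lowers the diagonal of the inverse.

We also need to bound the trace of $H$. The matrix
$G=(H+D(\omega_n))^{-1}$ obeys
$(\lambda_i+D)G_{ii}=1+\sum_jt_{ij}G_{ji}$ and
$2|G_{ji}|\le G_{ii}+G_{jj}$. Dividing by $\lambda_i+D$ and summing over
frequencies with Eq.~(\ref{saddle}), we get
$\lambda_i\le T+\sum_jJ_{ij}+\sqrt{\lambda_i}/2\kappa$. Therefore
\[
\av{\lambda_i}\le\Lambda\equiv\big(\sqrt{4\bar J+T}+1/2\kappa\big)^2 .
\]

By Eq.~(\ref{saddle}), $1-q$ is at most the mean of
\[
f(E)=\frac1\pi\int_0^\infty\frac{d\omega}{E+\eta\omega+\kappa^2\omega^2}
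\le\frac1{2\kappa\sqrt E}
\]
over the eigenvalues $E$ of $H$. Dropping $\kappa$ from the derivatives
shows that $-f'\le1/\pi\eta E$ and $f''\le1/\pi\eta E^2$. Thus
$f(E)+(\ln E)/\pi\eta$ is increasing and concave, and Jensen's inequality
gives
\[
1-q\le f(\Lambda)+\big(\ln\Lambda-V^{-1}\ln\det H\big)/\pi\eta .
\]
Let $\ell\to\infty$ and then $T\to0$. With $y=1/(4\kappa\sqrt{\bar J})$,
Eq.~(\ref{det}) implies
\begin{equation}\label{qstar}
\liminf q\ge q_*\equiv\frac1{1+y}
-\frac1{\pi\eta}\ln\frac{4(1+y)^2\bar J}{J_g}.
\end{equation}
If $q_*>0$, we conclude that
\begin{equation}\label{uncond}
\liminf_{T\to0}\frac g{\ln(\gamma/T)}\ge\frac{q_*}{2\pi(1-q_*)}
\end{equation}
for every choice of the phases $\alpha_{ij}$. The hypothesis involves only
bare parameters. For any $\kappa$, $\bar J$ and $J_g$, it holds once $\eta$
is large enough.

b) {\it Weak uniform field:} Take $J_{ij}=J$ on the infinite lattice, with
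$1/p$ flux quanta per plaquette. The multiplier $\lambda$ is then uniform.
We use the following facts about Harper's operator $4J-t$ as
$p\to\infty$~\cite{hs}. It has $p$ bands, each with $1/p$ states per site.
The lowest lies at $(2\pi J/p)[1+o(1)]$ and has width $O(Je^{-cp})$, where
$c>0$ is a constant. The next band begins at $(6\pi J/p)[1+o(1)]$.

Fix $0<s<\min(c,\pi\eta)/2$ and a small $y$, and let $p\to\infty$ with
\begin{equation}\label{window}
e^{-sp}\le T/\gamma\le p^{-3}.
\end{equation}
We first estimate $q$. The lowest band contributes at most
$F(0)/\eta p$ to $1-q$. In the other bands, the eigenvalues of $H$ are at
least half of those of $4J-t$. The trace per site of $(4J-t)^{-1/2}$ is
finite at zero flux, and is largest there because its power series in $t$
has positive coefficients. The bound on $f$ therefore gives
\begin{equation}\label{depl}
1-q\le\frac{L+1}{\pi\eta p}+C_1y ,
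\end{equation}
with an absolute constant $C_1$. In particular, $q$ is bounded away from
zero.

Let $\epsilon_n(\vec k)$ be the bands of $h$. Since $q\le1$, the maximum of
$\epsilon_0$ is at least $T/\eta p$, which far exceeds the bandwidth. The
higher bands contribute $O(Tp)$ to $\eta q$, so
$T/\epsilon_0=\eta qp\,[1+o(1)]$ throughout the lowest band.

There are three kinds of terms in Eq.~(\ref{kubo}). Those with both states
in higher bands are $O(T^2p^4)=o(1)$. For those with both states in the
lowest band, perturbation theory bounds the second derivatives of
$\epsilon_0$ by $O(p)$. Together with the bandwidth, this gives
$|\nabla\epsilon_0|^2=O(pe^{-cp})$. These terms are then
$O(p^3e^{-cp}/T^2)=o(1)$.

In the mixed terms, $w$ makes frequencies above $\sqrt{\gamma T}$
negligible. Below that frequency
$d_n\ge[1-o(1)](\epsilon_n-\epsilon_0)^2$, while $w\le1$ and
$\int d\omega/d_0=\pi/\epsilon_0$. The mixed terms are therefore at most
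\[
[1+o(1)]\,\frac{\pi T}{p\,\epsilon_0}
\Big\langle\sum_{n\ge1}\frac{2|\vec j_{0n}|^2}{(\epsilon_n-\epsilon_0)^2}
\Big\rangle_{\vec k}.
\]
We bound the bracket by the $f$-sum rule and the gap, as in
Ref.~\cite{swm}. The zone average of
\[
\sum_{n\ge1}\frac{2|\vec j_{0n}|^2}{\epsilon_n-\epsilon_0}
=\langle0|\nabla_{\vec k}^2h|0\rangle-\nabla_{\vec k}^2\epsilon_0
\]
is at most $4J/\eta$, and the gap is $(4\pi J/\eta p)[1+o(1)]$. The bracket
is thus at most $(p/\pi)[1+o(1)]$.

For a matching lower bound we use $\mu_i\le1/p+O(Tp)$ in
Eq.~(\ref{master}), with $A=p/2$. Throughout the window (\ref{window}),
\begin{equation}\label{plateau}
\big[\tfrac12-o(1)\big]\,\eta qp\le g\le[1+o(1)]\,\eta qp .
\end{equation}
This is a flux-flow plateau of the Bardeen-Stephen type~\cite{bs,ikeda96},
with a resistivity proportional to the field. At its lower end
$L=sp+O(1)$, and Eqs.~(\ref{depl}) and (\ref{plateau}) give
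\begin{equation}\label{sharp}
\frac{(1-q)\,g}{qL}\le\frac1\pi+\frac{C_1\eta y}s+o(1).
\end{equation}
Since $y$ may be taken arbitrarily small, the coefficient $1/2\pi$ in
Eq.~(\ref{main}) cannot be raised above $1/\pi$. Moreover, when $y$ is
small and $q_*>0$, the infimum of $g$ over all flux patterns at a given low
temperature is exactly of order $\ln(\gamma/T)$.

We now leave the large-$N$ limit and set $N=1$. Equation~(\ref{kubo}) is no
longer available, so we work with the exact response to a longitudinal
field. Replace $\alpha_{ij}$ by
$\alpha_{ij}+\varphi_i(\tau)-\varphi_j(\tau)$, and write the second-order
change of $-\ln Z$ as
$\frac\beta2\sum_m\sum_{ij}\varphi_{im}^*K_{ij}(\omega_m)\varphi_{jm}$. The
longitudinal conductivity is defined by
\[
K(\vec k,\omega_m)=\frac1V\sum_{ij}
e^{-i\vec k\cdot(\vec r_i-\vec r_j)}K_{ij}
=\frac{\hat k^2|\omega_m|}{2\pi}\,g(\vec k,i\omega_m),
\]
where $\hat k^2=4-2\cos k_x-2\cos k_y\le k^2$. Fix any small $k_1$ and
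$\Omega$, and for $2\pi T<\Omega$ let
\begin{equation}
g_*=\sup_{0<k\le k_1,\ 0<\omega_m\le\Omega}g(\vec k,i\omega_m),\quad
L_\Omega=\ln\frac\Omega{2\pi T}.
\end{equation}
The function $g(\vec k,i\omega_m)$ is the average of
${\rm Re}\,g(\vec k,\omega)$ with the Lorentzian weight
$\omega_m/\pi(\omega^2+\omega_m^2)$. The $f$-sum rule is
$\int d\omega\,{\rm Re}\,g/\pi\le4\pi J_{\rm max}$, and we keep the largest
coupling $J_{\rm max}$ bounded. Suppose that, as in a diffusive metal,
${\rm Re}\,g(\vec k,\omega)$ is bounded near $k=\omega=0$, uniformly as
$T\to0$. Then $g_*$ is bounded as well. We show that this is incompatible
with frozen phases.

c) {\it Physical array with shunts:} The substitution
$\psi_i\to e^{i\varphi_i}\psi_i$ moves the perturbation into the on-site
term of Eq.~(\ref{action}). To first order, $\varphi_i$ couples to
$I_i=2\,{\rm Im}\,(\psi_i^*D\psi_i)=I_i^\eta+I_i^\kappa$. Expanding to
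second order, we find for $\omega_m>0$
\begin{align}
K(\vec k,\omega_m)={}&2\eta\sum_{|n|<m}(\omega_m-|\omega_n|)\,
\av{\langle|\psi_{in}|^2\rangle}\nonumber\\
&+2\kappa^2\omega_m^2-\|I^\eta+I^\kappa\|^2,\label{ward}
\end{align}
where $\|I\|^2=(\beta/V)\langle|\sum_ie^{-i\vec k\cdot\vec r_i}
I_{im}|^2\rangle$. The first line is at least $2\eta q\omega_m$.

If the substitution is made in the charging term alone, it couples
$i\partial_\tau\varphi_i$ to the charge $n_i$ of the grain. The response
$2\kappa^2\omega_m^2-\|I^\kappa\|^2$ is then $\omega_m^2$ times the charge
susceptibility. This is nonnegative, because the Ohmic term comes from a
Hermitian oscillator bath. Next, write $I_i^\eta=\eta\,\partial_\tau X_i$.
Using
$\|I^\eta+I^\kappa\|^2\le\frac65\|I^\eta\|^2+6\|I^\kappa\|^2$, we obtain
\begin{equation}\label{Kbound}
\frac{K(\vec k,\omega_m)}{\omega_m}\ge2\eta\Big(q-\frac{5\omega_m}\gamma\Big)
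-\frac{12\pi}5\,\eta^2m\,S_m(\vec k),
\end{equation}
with $S_m=V^{-1}\langle|\sum_ie^{-i\vec k\cdot\vec r_i}X_{im}|^2\rangle$.

The last term is controlled path by path. For any path with $|\psi|=1$ and
time average $\psi_0$, we claim that
\begin{equation}\label{cald}
\sum_{m\ne0}|X_m|^2\le(1+\sqrt5)^2\,\delta,\qquad\delta=1-|\psi_0|^2 .
\end{equation}
This is an estimate of the type introduced by Calder\'on for
commutators~\cite{calderon}. We prove it directly to get the constant and
the factor $\delta$. Each $X_m$ is a bounded quadratic form in $\psi$, so
by Fatou's lemma it suffices to treat smooth paths.

Identify imaginary time with the unit circle $\zeta=e^{i\phi}$. Extend
$\vec u=({\rm Re}\,\psi,{\rm Im}\,\psi)$ harmonically into the disc, where
$|\vec u|\le1$. Let $\vec v$ be its harmonic conjugate, with $\vec v(0)=0$,
so that $\vec F=\vec u+i\vec v$ is analytic. The mean of $|\vec v|^2$ on
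the circle is $\delta$. On the circle we have
$|\partial_\phi|\vec u=\partial_\phi\vec v$, and hence
$dX=2\,\vec u\wedge d\vec v$, where $\wedge$ is the planar cross product.
Up to a constant, therefore,
\begin{equation}\label{split}
X=\vec u\wedge\vec v+{\rm Im}\,Q,\qquad
Q(\zeta)=\int_0^\zeta\vec F\wedge\vec F'\,d\zeta .
\end{equation}
The first term has mean square at most $\delta$.

For the second term we use Green's formula. The mean of a function on the
circle, minus its value at the origin, is the integral of its Laplacian
against $(2\pi)^{-1}\ln(1/|\zeta|)\,d^2\zeta$. Let $d\nu$ be this measure
multiplied by $2|\vec F'|^2=\nabla^2|\vec u|^2$, so that
$\int d\nu=\delta$. The mean square of ${\rm Im}\,Q$ is half that of $Q$,
and $\nabla^2|Q|^2\le4|\vec F|^2|\vec F'|^2$. It is thus at most
$\int(|\vec u|^2+|\vec v|^2)\,d\nu$. Writing $\vec F'=\vec a+i\vec b$, we
compute
\begin{align*}
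\nabla^2(|\vec u|^2|\vec v|^2)
&=2|\vec F'|^2|\vec F|^2+8(\vec u\wedge\vec v)(\vec a\wedge\vec b)\\
&\ge2|\vec F'|^2(|\vec v|-|\vec u|)^2 .
\end{align*}
Green's formula then gives $\int(|\vec v|-|\vec u|)^2d\nu\le\delta$. Since
$\int|\vec u|^2d\nu\le\delta$, the triangle inequality implies
$\int|\vec v|^2d\nu\le4\delta$. The mean square of ${\rm Im}\,Q$ is at most
$5\delta$, and Eq.~(\ref{cald}) follows.

Let $\av S_m$ be the zone average of $S_m(\vec k)$. Since $X$ is real,
Eq.~(\ref{cald}) gives
$\sum_{m\ge1}\av S_m\le\frac12(1+\sqrt5)^2(1-q)$. The sum of $1/m$ over
$0<\omega_m\le\Omega$ exceeds $L_\Omega$. Hence one of these frequencies
satisfies
\[
m\,\av S_m\le(1+\sqrt5)^2(1-q)/2L_\Omega .
\]
At this frequency, average Eq.~(\ref{Kbound}) over the disc
$k^2\le4\pi/A\le k_1^2$. The left side is at most $g_*/A$, and the mean of
$S_m$ is at most $A\av S_m$. With $\frac{6\pi}5(1+\sqrt5)^2<40$ and
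$q'=q-5\Omega/\gamma$, we get
\[
g_*\ge2\eta q'A-40\,\eta^2(1-q)A^2/L_\Omega .
\]
The best value of $A$ is admissible once
$q'L_\Omega\ge160\pi\eta/k_1^2$, and it gives
\begin{equation}\label{exact}
g_*\ \ge\ \frac{(q-5\Omega/\gamma)^2}{40\,(1-q)}\,\ln\frac\Omega{2\pi T}.
\end{equation}
The logarithm thus holds in the fully interacting quantum array, for
arbitrary couplings and fluxes. As $\Omega\to0$ its coefficient becomes
independent of $\eta$, so arbitrarily weak shunts suffice.

d) {\it Physical array without shunts:} The phase glass of Ref.~\cite{pg}
has $\eta=0$. In this case charge is conserved, and we use the uncertainty
inequality of Pitaevskii and Stringari~\cite{ps}. There is no condensate
amplitude in a finite sample, so we apply the inequality to the purified
thermal state. This state has also been used to relate order in mixed
states to charge fluctuations~\cite{lee}.

Regard the square root of the density matrix, $\rho^{1/2}$, as a unit
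vector in the space of Hilbert-Schmidt operators. Let $n_i$ act by left
multiplication, and define the commuting unitaries
$U_i:M\mapsto\psi_iM\psi_i^\dagger$. Then
\[
\tilde q_i\equiv\langle U_i\rangle
=\langle\psi_i^\dagger(\beta/2)\psi_i(0)\rangle .
\]
The site-averaged autocorrelation is log-convex in $\tau$ and equals 1 at
$\tau=0$ and $\beta$. Hence $\tilde q=\av{\tilde q_i}$ obeys
$q\le\int_0^1\tilde q^{\,x}dx\le1/\ln(1/\tilde q)$, that is,
$\tilde q\ge e^{-1/q}$.

The operators $Y_i=(U_i-U_i^\dagger)/2i$ satisfy
$\langle[n_j,Y_i]\rangle=-i\delta_{ij}\tilde q_i$ and
$\langle Y_i^2\rangle\le1-\tilde q_i^2$. The equal-time structure factors
of $n$ and $Y$ therefore obey $4S_n(\vec k)S_Y(\vec k)\ge\tilde q^2$.
Integrating over the zone, we find
\begin{equation}\label{unc}
\int\frac{d^2k}{(2\pi)^2}\,\frac{\tilde q^2}{4S_n(\vec k)}\le1-\tilde q^2 .
\end{equation}

Now $S_n=T\sum_m\chi(\vec k,\omega_m)$, where $\chi$ is the charge
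susceptibility. Charge conservation gives $K=\omega_m^2\chi$. A response is
a diamagnetic term minus a variance, so $\chi\le2\kappa^2$ for all $m$ and
$K\le2J_{\rm max}k^2$. Put $k^2=k_1^2e^{-x}$ with $0\le x\le L_\Omega$. We
use the first bound for $|\omega_m|\le\Omega e^{-x}$, the second for
$|\omega_m|>\Omega$, and $\chi\le k^2g_*/2\pi|\omega_m|$ in between. The
sum gives
\[
S_n(\vec k)\le\frac{k^2}{2\pi^2}\,\big[g_*(1+x)+C_2\big],
\]
with $C_2=6\pi\kappa^2\Omega/k_1^2+8\pi J_{\rm max}/\Omega$. We insert this
in Eq.~(\ref{unc}), replace $g_*$ by $\max(g_*,1)$, and integrate over $x$.
The result is
\begin{equation}\label{nobath}
\max(g_*,1)\ \ge\ \frac\pi8\,\frac{\tilde q^2}{1-\tilde q^2}\,
\ln\frac{L_\Omega}{1+C_2}.
\end{equation}
If $q$ stays positive, $g_*$ diverges at least as $\ln\ln(1/T)$. A
two-dimensional phase glass therefore cannot be a diffusive metal, even in
the absence of a bath.

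These results differ in strength. At $N=\infty$ they concern the uniform dc
conductivity, and Eq.~(\ref{qstar}) establishes the order that they
require. At $N=1$ we assume $q>0$, which is the definition of the glass,
and we bound $g_*$. We have not excluded a conductivity that is finite at
exactly $k=\omega=0$ but unbounded in every neighborhood of that point.
Nor do we exclude metallic states with $q\to0$, or states of other models,
such as grains embedded in a normal metal~\cite{kks} or the critical phase
of Ref.~\cite{llv}.

To compare with experiment, we note that the shunt conductance of a frozen
grain is $4\pi\eta$ in our units. For small $y$ and couplings of equal
magnitude, $q_*>0$ requires $\eta>(\ln4)/\pi\approx0.44$, or a shunt below
about $1.2\,{\rm k}\Omega$. For Gaussian couplings of zero mean,
$\bar J/J_g\approx1.51$, and $\eta>0.58$ is enough. With $J_g=\bar J$,
$y=0.1$ and $\eta=2$, we have $q_*\approx0.66$, and the bound is
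$g\gtrsim0.31L-1.9$ in any field. A plateau at $10\,\Omega$ has
$g\approx650$, so the bound allows it to persist far below any attainable
temperature. Equation~(\ref{plateau}) shows that such long plateaus do
occur in a weak field. Within the large-$N$ theory, saturation at laboratory
temperatures is thus consistent with a ground state of zero resistance, and
for $q_*>0$ no arrangement of the flux can prevent the resistance from
vanishing.

\end{document}
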